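\documentclass[11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}

\title{Hamiltonicity of expanders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov proved that $C$-expanders are Hamiltonian when $C$ is a large constant, and so settled the Krivelevich--Sudakov conjecture on $(n,d,\lambda)$-graphs. We give a short, self-contained proof of their theorem using only P\'osa rotations and Hall's theorem. It works for all $C\geq 3000$, and it needs small sets to expand only by a factor of $2$.
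\end{abstract}

\section{Introduction}

A graph is Hamiltonian if some cycle passes through all of its vertices. Classical sufficient conditions for this, such as Dirac's theorem~\cite{Dirac}, apply only to dense graphs. Sparse random graphs are also Hamiltonian, as P\'osa~\cite{Posa} showed, and this suggests looking for deterministic conditions which capture their expansion. Writing $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, the condition we study is the following.

\begin{defn}\label{def:expander}
A graph $G$ on $n\geq 3$ vertices is called a \emph{$C$-expander} when
\begin{itemize}
\item[(a)] each set $X$ of fewer than $n/2C$ vertices satisfies $|N(X)|\geq C|X|$, and
\item[(b)] any two disjoint sets, each of at least $n/2C$ vertices, are joined by an edge.
\end{itemize}
\end{defn}

\noindent The main examples are the \emph{$(n,d,\lambda)$-graphs} with $d/\lambda$ large. These are the $d$-regular $n$-vertex graphs in which all eigenvalues but the first have absolute value at most $\lambda$. In 2003, Krivelevich and Sudakov~\cite{KS} proved that they are Hamiltonian once $d/\lambda\geq \log^{1-o(1)}n$, and conjectured that a large constant ratio suffices. Hefetz, Krivelevich and Szab\'o~\cite{HKS} obtained a similar bound for expanders, and Glock, Munh\'a Correia and Sudakov~\cite{GMS} lowered the spectral ratio to $O(\log^{1/3}n)$. In 2024, Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} confirmed the conjecture in the following stronger form.

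\begin{thm}[\cite{DMMPS}]\label{thm:main}
If $C$ is large enough, then all $C$-expanders are Hamiltonian.
\end{thm}

\noindent Their proof has three main parts: an analysis of rotation sequences of logarithmic length in linear forests, an extremal argument which balances the lengths of the paths, and a linking structure. The last of these is built from a sorting network, following~\cite{HMMP}, and embedded using a development of the Friedman--Pippenger method~\cite{FP}. Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} have since noted that their simpler Hamilton routers could replace the sorting network. For regular graphs of at least polylogarithmic degree there are other approaches, due to Ferber, Han, Mao and Vershynin~\cite{FHMV}, Brada\v{c} and Janzer~\cite{BJ} and M\"uyesser~\cite{Muy}, the last two under much weaker spectral assumptions. These do not cover general $C$-expanders.

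Here we prove Theorem~\ref{thm:main} without any of those three parts. Call a graph \emph{$m$-joined} if any two disjoint sets of $m$ vertices are joined by an edge. We show the following.

\begin{thm}\label{thm:joined}
Let $m$ be a positive integer and let $G$ be an $m$-joined graph on $n\geq 3000m$ vertices. If $|N(X)|\geq 2|X|$ for each set $X$ of fewer than $m$ vertices, then $G$ is Hamiltonian.
\end{thm}

\noindent This gives Theorem~\ref{thm:main} for all $C\geq 3000$ (see Section~\ref{sec:proof}), whereas the argument in~\cite{DMMPS} takes $C>10^{15}$.

We keep one important idea from~\cite[Section~3]{DMMPS}: P\'osa rotations can be performed independently in two vertex-disjoint linear forests, after which an edge can be found between the two sets of new endvertices. Our contribution is an iteration which uses this to halve the number of paths in a spanning linear forest, and which renews the expansion it needs in every round.

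\subsection{Applications}

The applications of Theorem~\ref{thm:main} are surveyed in~\cite[Section~1.1]{DMMPS}. We record only an explicit form of the Krivelevich--Sudakov conjecture.

\begin{cor}
Every $(n,d,\lambda)$-graph with $d/\lambda\geq 6000$ is Hamiltonian.
\end{cor}

\begin{proof}
The expander mixing lemma (see~\cite[Theorem~2.11]{KSsurvey}) says that the number $e(X,Y)$ of adjacent pairs in $X\times Y$ differs from $d|X||Y|/n$ by at most $\lambda\sqrt{|X||Y|}$. So the graph is $m$-joined for $m=\lfloor \lambda n/d\rfloor+1$. A graph with an edge has $\lambda\geq 1$, whence $m\leq 2\lambda n/d\leq n/3000$. If some $X$ had $|X|<m$ and $|N(X)|<2|X|$, then $d|X|=e(X,X\cup N(X))\leq 3d|X|^2/n+2\lambda|X|\leq 5\lambda|X|$, which is false. Thus Theorem~\ref{thm:joined} applies.
\end{proof}

\section{Preliminaries}

\subsection{Notation}

Until the end of Section~\ref{sec:few}, we fix $G$, $n$ and $m$ as in Theorem~\ref{thm:joined}, and $N(X)$ always refers to $G$. Since $G$ is $m$-joined,
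\begin{equation}\label{eq:joined}
\text{if $|X|\geq m$, then fewer than $m$ vertices lie outside $X\cup N(X)$.}
\end{equation}
By a \emph{linear forest} we mean a subgraph $\F$ of $G$ whose components are paths, and $|\F|$ is its number of vertices. A path may consist of a single vertex. An oriented path has two \emph{ends}, a first and a last, which sit at the same vertex if the path has only one.

The only result we quote in the proof is Hall's theorem~\cite{Hall}, in the following form. Suppose that, in a finite family of finite sets, any $j$ members together contain at least $rj$ elements, for every $j$. Then the members have pairwise disjoint subsets of size $r$.

\subsection{Proof outline}

We work with \emph{flexible} linear forests. Such a forest contains a set of vertices, its \emph{hub}, whose neighbourhood expands into it and includes every endvertex. Rotations with pivots in the hub can move any one end to at least $m$ different places. They also preserve flexibility, so we never need to count them.

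Take two disjoint flexible forests, $\F$ with $2t$ paths and $\F'$ with $t$ paths. By rotating each of them separately, we can attach a path of $\F$ to each end of each path of $\F'$. No cycle can form, because we use only the last ends of $\F$. The result, written $\F*\F'$, has $t$ paths and is flexible with the hub of $\F$.

Now suppose we have a spanning flexible forest with $2t$ paths, and that most vertices lie on $2t$ subpaths which avoid its hub. From these subpaths we cut out four small flexible forests $\R_1,\dots,\R_4$, leaving a flexible forest $\F_0$. We can arrange that $\F_0,\R_1,\R_2,\R_3,\R_4$ have $8t,4t,2t,t,2t$ paths respectively. Then
\[
\R_4*\big(((\F_0*\R_1)*\R_2)*\R_3\big)
\]
is a spanning flexible forest with $t$ paths. The first three joins reduce the number of paths. The fourth moves all the ends, and the hub, into the small forest $\R_4$. Most vertices then lie on $t$ subpaths which avoid the new hub, so we can repeat. In the last round we use $\R_4$ to close a cycle instead. Every hub is found afresh from the fact that $G$ is $m$-joined, so the constants do not deteriorate from round to round.

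\subsection{Hubs and flexible forests}

\begin{defn}
A set $Z$ of at least $m$ vertices is a \emph{hub} if $|N(X)\cap Z|\geq 3|X|$ for every $X\subseteq N(Z)$ with $|X|\leq m$.
\end{defn}

\noindent Hubs are found by the standard device of removing a largest non-expanding set; compare~\cite[Section~3.7]{Mon} and~\cite[Section~2.3]{DMMPS}.

\begin{lem}\label{lem:hub}
Every set $W$ of at least $7m$ vertices contains a hub $Z$ with $|Z|\geq |W|-3m$.
\end{lem}

\begin{proof}
For $B\subseteq V(G)$, write $W_B=W\setminus(B\cup N(B))$. Choose a largest set $B$ with $|B|\leq 2m$ and $|W_B|\geq |W|-3|B|$, noting that the empty set qualifies, and put $Z=W_B$. Then $|Z|\geq m$, so $|B|<m$ by~\eqref{eq:joined}, and hence $|Z|\geq |W|-3m$.

Suppose that $X\subseteq N(Z)$ has $|X|\leq m$ and $|N(X)\cap Z|<3|X|$. Then $X$ is non-empty, and it is disjoint from $B$ because $B$ has no neighbours in $Z$. Moreover, $|B\cup X|\leq 2m$, and $W_{B\cup X}=Z\setminus N(X)$ has at least $|W|-3|B\cup X|$ vertices. This contradicts the choice of $B$.
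\end{proof}

\begin{defn}
A linear forest $\F$ is \emph{$Z$-flexible} if $Z\subseteq V(\F)$ is a hub, no edge of $\F$ lies inside $Z$, and all endvertices of $\F$ are in $N(Z)$. It is \emph{flexible} if it is $Z$-flexible for some $Z$.
\end{defn}

\noindent In a $Z$-flexible forest, each vertex of $Z$ has exactly two neighbours, and both are in $N(Z)$. It is easy to increase the number of paths in such a forest.

\begin{obs}\label{obs:cut}
Let $\F$ be a $Z$-flexible forest with at most $k$ paths, where $k\leq |\F|-2|Z|-2m$. Then, by deleting edges, we can turn $\F$ into a $Z$-flexible forest with exactly $k$ paths.
\end{obs}

\begin{proof}
Deleting an edge inside $N(Z)$ preserves flexibility and adds one path. By~\eqref{eq:joined}, fewer than $|Z|+m$ vertices lie outside $N(Z)$. Deleting all edges inside $N(Z)$ would therefore leave at most $2|Z|+2m$ edges, and so at least $k$ paths.
\end{proof}

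\section{Rotations of flexible forests}

We begin with the form that P\'osa's lemma~\cite{Posa} takes for flexible forests.

\begin{lem}\label{lem:rotate}
Let $\F$ be a $Z$-flexible forest whose paths are oriented, and let $x$ be the last vertex of one of them. Then there are at least $m$ vertices $y$ for which some oriented $Z$-flexible forest on $V(\F)$ has the same first vertices as $\F$, and the same last vertices except that $y$ replaces $x$.
\end{lem}

\begin{proof}
We consider oriented $Z$-flexible forests in which one last vertex is \emph{active}, starting from $\F$ with $x$ active. Suppose that the active vertex $y$ ends the path $P$, and that $yz$ is an edge of $G$ outside the current forest with $z\in Z$. A \emph{rotation with pivot $z$} adds $yz$, deletes an edge $zw$ and makes $w$ active, where $w$ is chosen as follows.
\begin{itemize}
\item If $z$ lies on a path $Q\neq P$, then $w$ is the predecessor of $z$. One new path follows $P$ and then $Q$ from $z$ onwards. The other follows $Q$ up to $w$.
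\item If $z$ lies on $P$, then $w$ is the successor of $z$. The new path follows $P$ up to $z$, steps to $y$, and follows $P$ backwards to $w$.
\end{itemize}
In both cases the first vertices are unchanged, and $w$ replaces $y$ among the last vertices. Since $y,w\in N(Z)$, the new forest is $Z$-flexible.

Let $S$ be the set of vertices which are active after some sequence of rotations, so that $x\in S\subseteq N(Z)$. We claim that each $z\in N(S)\cap Z$ is adjacent in the original forest $\F$ to a vertex of $S$. Suppose not. Every edge deleted by a rotation meets $S$, so the two edges of $\F$ at $z$ are never deleted, and they are the only edges at $z$ in every forest we reach. Take $y\in S$ with $yz\in E(G)$, and reach a forest in which $y$ is active. This forest does not contain $yz$, so we can rotate with pivot $z$. That makes a neighbour of $z$ in $\F$ active, a contradiction.

Hence $|N(S)\cap Z|\leq 2|S|<3|S|$. As $Z$ is a hub, this forces $|S|>m$.
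\end{proof}

\noindent By reversing the orientations, we can move a first end in the same way. This lets us join two flexible forests.

\begin{lem}\label{lem:join}
Let $\F$ be a $Z$-flexible forest, and let $\F'$ be a flexible forest vertex-disjoint from $\F$.
\begin{itemize}
\item[\textup{(i)}] If $\F$ has $2t$ paths and $\F'$ has $t$ paths, then there is a $Z$-flexible forest $\F*\F'$ on $V(\F)\cup V(\F')$ with $t$ paths, in which $V(\F')$ induces a linear forest with $t$ paths.
\item[\textup{(ii)}] If $\F$ and $\F'$ are single paths, then $G$ has a cycle with vertex set $V(\F)\cup V(\F')$.
\end{itemize}
\end{lem}

\begin{proof}
Orient all the paths. Given an end of $\F$ and an end of $\F'$, Lemma~\ref{lem:rotate} offers at least $m$ positions in $V(\F)$ for the one and at least $m$ positions in $V(\F')$ for the other. Since $G$ is $m$-joined, we can move these two ends to adjacent vertices of $G$. Each forest keeps its vertex set and stays flexible with the same hub. Every other end keeps its position, and remains first or last as before. We can therefore treat any number of disjoint pairs of ends in turn, and the pairs already treated stay adjacent. Only when all pairs have been treated do we add the connecting edges.

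For (i), pair the $2t$ last ends of $\F$ with the $2t$ ends of $\F'$. After the rotations, each path in $V(\F)$ still has exactly one last end, and so receives exactly one connecting edge. Thus each of the $t$ paths in $V(\F')$ is extended at both ends by a path in $V(\F)$, and each path in $V(\F)$ is used once. We obtain $t$ paths, whose endvertices are the first vertices of $\F$. These lie in $N(Z)$, and no connecting edge meets $Z$, so the forest is $Z$-flexible.

For (ii), pair the two first ends and pair the two last ends.
\end{proof}

\section{Spanning forests with few paths}\label{sec:few}

The following property is the one which passes from each round to the next.

\begin{defn}
A spanning linear forest $\F$ of $G$ is \emph{$k$-good} if it has at most $k$ paths and, for some $Z$, it is $Z$-flexible and $\F-Z$ contains a linear forest with at most $k$ paths and at least $0.9n$ vertices.
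\end{defn}

\noindent In this section we prove two lemmas, one which starts the iteration and one which carries out a round.

\begin{lem}\label{lem:start}
$G$ has a $9m$-good forest.
\end{lem}

\begin{lem}\label{lem:halve}
Let $1\leq t\leq 9m$ be an integer, and suppose that $G$ has a $2t$-good forest. If $t>1$, then $G$ has a $t$-good forest. If $t=1$, then $G$ is Hamiltonian.
\end{lem}

\subsection{The initial forest}

Vertices with no neighbour in the first hub cannot be endvertices, so we start by placing them inside paths. This is the only point at which the expansion of small sets is used.

\begin{lem}\label{lem:cover}
For every set $B$ of fewer than $m$ vertices, there is a linear forest whose set of internal vertices is $B$ and whose endvertices lie in $N(B)$.
\end{lem}

\begin{proof}
By Hall's theorem, we can give each vertex of $B$ two of its neighbours as \emph{children}, so that no vertex has two parents. Children may themselves belong to $B$.

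If $B\neq\emptyset$, take a longest path $b_1\dots b_r$ in which each $b_{i+1}$ is a child of $b_i$. If $b_1$ has a parent, then that parent is on the path. Also $b_r\notin B$, as otherwise a child of $b_r$ other than $b_1$ would extend the path. Now extend the path at its other end, going from $b_1$ to its child other than $b_2$, and continuing from parent to child until we leave $B$. Parents are unique, and at each stage the path contains the parents of all its vertices, so each vertex added is new.

The resulting path $P$ has its internal vertices in $B$ and its endvertices in $N(B)$. No vertex of $B\setminus V(P)$ has a child on $P$. We can therefore repeat the construction with $B\setminus V(P)$ and its children, and continue until $B$ is covered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
By Lemma~\ref{lem:hub}, there is a hub $Y$ with $|Y|\leq 7m$. By~\eqref{eq:joined} we have $|N(Y)|\geq n-8m\geq 7m$, so there is also a hub $Z\subseteq N(Y)$ with $|Z|\leq 7m$. Each $X\subseteq Z$ has at least $3|X|$ neighbours outside $Z$. Indeed, if $|X|\leq m$ then it has that many in $Y$, and otherwise it has at least $n-8m\geq 21m$ by~\eqref{eq:joined}. By Hall's theorem, we can assign to each $z\in Z$ three of its neighbours in $N(Z)$, so that these triples are disjoint.

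Let $B=V(G)\setminus(Z\cup N(Z))$, so that $|B|<m$ by~\eqref{eq:joined}. Take the linear forest given by Lemma~\ref{lem:cover}, which avoids $Z$, and add all other vertices of $G$ as one-vertex paths. Now consider each $z\in Z$ in turn. The three vertices assigned to $z$ are still endvertices, so two of them lie on different paths, and we join $z$ to those two. At the end, every vertex of $Z\cup B$ has degree $2$, and we have a spanning $Z$-flexible forest.

As long as there are at least $2m$ paths, pick one endvertex from each. Since $G$ is $m$-joined, two of these are adjacent, and adding that edge preserves flexibility. We arrive at a spanning $Z$-flexible forest $\F$ with fewer than $2m$ paths. Then $\F-Z$ has at most $9m$ paths and at least $n-7m\geq 0.9n$ vertices.
\end{proof}

\subsection{Halving the number of paths}

We first show how to cut a new flexible forest out of an old one, leaving the old one flexible.

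\begin{lem}\label{lem:extract}
Let $q,t,j$ be positive integers with $t\leq j\leq qt-8m$. Let $\F$ be a $Z$-flexible forest, and let $Q_1,\dots,Q_t$ be vertex-disjoint subpaths of $\F-Z$, each with $5q$ vertices. Then there is a flexible forest $\R\subseteq Q_1\cup\dots\cup Q_t$ with exactly $j$ paths, such that $\F-V(\R)$ is $Z$-flexible and has at most $t$ more paths than $\F$.
\end{lem}

\begin{proof}
Divide the paths $Q_i$ into $qt$ blocks of five consecutive vertices. Let $W$ be the set of middle vertices of those blocks which lie entirely in $N(Z)$. The blocks avoid $Z$, so~\eqref{eq:joined} gives $|W|\geq qt-m\geq 7m$. By Lemma~\ref{lem:hub}, there is a hub $Z'\subseteq W$ with $|Z'|\geq qt-4m$.

From each $Q_i$ which meets $Z'$, take the subpath that starts one step before its first vertex in $Z'$ and stops one step after its last vertex in $Z'$. These subpaths form a $Z'$-flexible forest $\R$ with at most $t$ paths. Removing one of them from $\F$ splits a path in two. The two new endvertices belong to blocks with middle vertex in $Z'$, so they lie in $N(Z)$. Hence $\F-V(\R)$ is as required.

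Finally, $\R$ contains the middle three vertices of $|Z'|$ blocks, so $|\R|-2|Z'|-2m\geq |Z'|-2m\geq j$. By Observation~\ref{obs:cut}, we can delete edges of $\R$ to leave exactly $j$ paths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $\F$ be a $2t$-good forest with hub $Z$, and let $\HH\subseteq\F-Z$ have at most $2t$ paths and at least $0.9n$ vertices. In particular, $|Z|\leq 0.1n$. Put $q=\lfloor n/50t\rfloor$. Since $n\geq 3000m$ and $t\leq 9m$,
\[
5qt\leq 0.1n\qquad\text{and}\qquad qt\geq 60m-t\geq 4t+8m.
\]
Divide each path of $\HH$ into pieces with $5q$ vertices and at most one shorter remainder. As $|\HH|\geq 9t\cdot 5q$, there are at least $9t-2t\geq 4t$ full pieces. Choose four disjoint groups of $t$ pieces, and apply Lemma~\ref{lem:extract} to each group in turn. This cuts out flexible forests $\R_1,\R_2,\R_3,\R_4$, each with at most $0.1n$ vertices. We choose them so that $\R_1,\R_2,\R_3$ have $4t,2t,t$ paths respectively, while $\R_4$ has $2t$ paths if $t>1$ and one path if $t=1$.

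What remains of $\F$ is a $Z$-flexible forest $\F_0$ with at most $6t$ paths and at least $0.6n$ vertices. Since $|\F_0|-2|Z|-2m\geq 0.4n-2m\geq 8t$, Observation~\ref{obs:cut} lets us assume that $\F_0$ has exactly $8t$ paths. By Lemma~\ref{lem:join}(i), the forests
\[
\F_1=\F_0*\R_1,\qquad \F_2=\F_1*\R_2,\qquad \F_3=\F_2*\R_3
\]
are $Z$-flexible and have $4t$, $2t$ and $t$ paths respectively. The sets $V(\F_3)$ and $V(\R_4)$ partition $V(G)$.

If $t=1$, then Lemma~\ref{lem:join}(ii), applied to $\F_3$ and $\R_4$, gives a Hamilton cycle. If $t>1$, then Lemma~\ref{lem:join}(i) gives a spanning flexible forest $\R_4*\F_3$ with $t$ paths, whose hub lies in $V(\R_4)$. In this forest, $V(\F_3)$ induces $t$ paths, which avoid the hub and cover at least $0.9n$ vertices. Thus $\R_4*\F_3$ is $t$-good.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:joined}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:joined}]
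Let $k$ be the power of $2$ with $9m\leq k<18m$. The forest given by Lemma~\ref{lem:start} is $k$-good. Applying Lemma~\ref{lem:halve} with $t=k/2,k/4,\dots,1$ in turn gives a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\geq 3000$ and let $G$ be a $C$-expander on $n\geq 3$ vertices. If $n\leq 2C$, then $G$ is complete by Definition~\ref{def:expander}(b), and so Hamiltonian. Otherwise, $m=\lceil n/2C\rceil$ satisfies $m<n/C\leq n/3000$. By (b), $G$ is $m$-joined. A set $X$ with $|X|<m$ has $|X|<n/2C$, so $|N(X)|\geq 2|X|$ by (a). Hence $G$ is Hamiltonian by Theorem~\ref{thm:joined}.
\end{proof}

\section{Concluding remarks}

A modification of the proof in~\cite{DMMPS}, sketched there, shows that for large $C$ any two vertices of a $C$-expander are the endvertices of a Hamilton path. Because Theorem~\ref{thm:joined} allows vertices of degree $2$, it implies this directly.

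\begin{thm}
If $C\geq 6000$, then all $C$-expanders are Hamilton-connected.
\end{thm}

\begin{proof}
Let $x$ and $y$ be distinct vertices of an $n$-vertex $C$-expander $G$. As before, we may assume that $n>2C$, so that $m=\lceil n/2C\rceil<n/6000$. Form $G^+$ by adding a vertex $w$ adjacent only to $x$ and $y$. Then $G^+$ is $(m+1)$-joined and has at least $3000(m+1)$ vertices.

Let $X\subseteq V(G^+)$ with $1\leq|X|\leq m$. If $X=\{w\}$, then $X$ has two neighbours. Otherwise, $X'=X\setminus\{w\}$ has at least $4|X'|\geq 2|X|$ neighbours in $V(G)\setminus X'$, by Definition~\ref{def:expander}(a) when $|X'|<m$ and by~\eqref{eq:joined} when $|X'|=m$. So $G^+$ has a Hamilton cycle by Theorem~\ref{thm:joined}, and deleting $w$ from it leaves a Hamilton path of $G$ from $x$ to $y$.
\end{proof}

\noindent We have not tried to optimise the constant $3000$.

\end{document}
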